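\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\given}{\,|\,}
\newcommand{\mb}{\mathbf}
\newcommand{\rem}{\mathcal{E}}

\title{Causal effects under dense confounding\\ of unknown form and arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the average causal effect of one of $p$ treatments that are independent given a latent confounder. The mean outcome is an arbitrary bounded function of the confounder and of an unknown subset of the treatments, which may contain a small constant fraction of them. We assume that the confounding is dense, but need no link function, completeness condition or minimum strength. With $n$ observations and $p\ge C\log n$, we show that the minimax rate is
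\[
n^{-1/2}+\min\{(nr)^{-1/2},(np)^{-1/4}\},
\]
where $r\ge0$ bounds from below the non-zero eigenvalues of the covariance induced by the confounder. The parametric rate is thus attainable exactly when $r\gtrsim1$ or $p\gtrsim n$, even though the confounder may be impossible to recover. Logarithmically many treatments are also necessary. In analytic nonlinear factor models with strong confounding, polylogarithmically many treatments suffice for an asymptotically normal estimator that matches efficient adjustment for the confounder itself. We also give a rate-optimal test for an edge in the causal graph.
\end{abstract}

\section{Introduction}

When many treatments are recorded on each unit, the dependence among them carries information about the unmeasured variables they share. We ask how far this information goes towards removing confounding. Our setting is the structural causal model
\begin{equation}\label{eq:model}
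Y=g(X_S,U)+\varepsilon\qquad\text{and}\qquad X=m(U)+Z,
\end{equation}
from which $n$ independent copies of $(Y,X)\in[0,1]\times[0,1]^p$ are observed. The confounder $U$ lies in an arbitrary standard Borel space, $\E(\varepsilon\given X,U)=0$, and $Z_1,\dots,Z_p$ are independent and centred given $U$. The functions $g$ and $m$, the law of $U$ and the active set $S\subseteq\{1,\dots,p\}$ are all unknown. We single out the treatment $W:=X_1$ and write $\pi:=m_1$. When $W$ is binary, its average causal effect is
\[
\tau:=\E\{g_1(U)-g_0(U)\},\qquad g_w(U):=\E(Y\given W=w,U).
\]

Work on `dense confounding' treats linear factor models $m(U)=\Gamma^\top U$ in which each confounder acts on many treatments. In this line, \citet{WS25} aim to move beyond linear outcomes and strong confounders. They take $g=f(X^\top\beta^0+U^\top\delta^0)$ with a known link $f$, and require that $p\gtrsim n$ and that the smallest eigenvalue $r_\ell$ of $\Gamma\Gamma^\top$ be at least of order $p^{5/6}$. An analyst will rarely know the link, and cannot rule out one further confounder that is too weak to detect. We determine what is possible when neither a functional form nor a minimum strength is imposed.

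A simple case shows why anything should be possible. Let the treatments be independent Bernoulli$(U)$ variables given $U\in[\eta,1-\eta]$, and let $S=\{1\}$. Then $\E g_1(U)=\E(WY/U)$. The usual route is to estimate $U$ from the other treatments, which can be done only to accuracy $p^{-1/2}$. However, for $K<p$,
\begin{equation}\label{eq:series}
\E\Big\{\sum_{k=0}^K\prod_{l=1}^k(1-X_{l+1})\,\Big|\,U\Big\}=\frac{1-(1-U)^{K+1}}{U}.
\end{equation}
Using the sum on the left as a weight in place of $1/U$ therefore gives an exponentially small bias. The weight is noisy, but its noise averages out over units. In model \eqref{eq:model} there are two obstacles to this idea. Unbiased copies of $\pi(U)$ have to be learnt, although the confounder may be undetectable in $X$. They must also avoid the unknown set $S$.

\subsection{Our contributions}

Section~\ref{sec:method} gives an estimator that overcomes both obstacles. In Section~\ref{sec:theory} we formulate dense confounding in a scale-free way, and prove that the minimax risk for $\tau$ is of order
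\[
n^{-1/2}+\min\{(nr)^{-1/2},(np)^{-1/4}\}+e^{-\Theta(p)}
\]
when $r_\ell\ge r$ and $|S|\le cp$. The estimator does not use $r$. In the regime $p\gtrsim n$, no condition on strength is needed for the parametric rate. If $r_\ell\gtrsim1$, then of order $\log n$ treatments are necessary and sufficient.

In Section~\ref{sec:testing} we give a test for the edge $W\to Y$ with optimal separation rate. We then show that in strongly confounded analytic factor models, polylogarithmically many treatments yield confidence intervals as short as those from efficient adjustment for $U$. Section~\ref{sec:assume} verifies our density condition in nonlinear factor models. It also shows that the rate deteriorates to $\min(n,p)^{-1/2}$ if either sparsity or conditional independence is given up. All proofs are in the supplementary material.

Our model does not contain that of \citet{WS25}, which allows unbounded variables and correlated $Z$. Our minimax statements treat the density parameter $d$ of Assumption~\ref{as:dense} as fixed, and the constants in the exponential term do not match. The procedures are designed to establish rates and have not been tuned for practice.

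\subsection{Related literature}

Spectral deconfounding was developed for linear models by \citet{CBM20} and \citet{GCB22}. It was extended to flexible regression functions with additive confounding by \citet{SGB25} and \citet{NBS26}, while \citet{OTX23} adjust for estimated factors in generalised linear models. These analyses rest on a linear factor model whose strength diverges.

Conditionally independent treatments are the premise of the deconfounder of \citet{WB19a}. Effects are not in general identified there for finite $p$ \citep{DA19,OST19}; see also \citet{GKS23}. Our bounds quantify this failure. \citet{WB19b} suggest using some treatments as proxies. The closest identification result is that of \citet{MHOZ23}, who also allow an unknown set of null treatments and an unrestricted outcome model. They assume completeness and that the law of $(X,U)$ is identified, whereas we assume neither. \citet{SBS26} treat categorical confounders under linear independence conditions. Our weights are approximate treatment bridge functions in the sense of proximal inference \citep{MGT18,Cui24}; for linear models with many proxies see \citet{De21}.

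The closest results on inference are those of \citet{Fe20} and \citet{DHZ25} for nonlinear factor models; see also \citet{AADS24}. They need less smoothness than our Theorem~\ref{thm:eff}. However, they rely on locating each unit's confounder accurately, so the number of proxies must grow as a power of $n$. Exponentially small bias or identified sets are known in panel models where the repeated measurements are identically distributed or follow a specified likelihood \citep{CFHN13,BDPW26}. Here every treatment follows its own unknown mechanism.

We borrow several devices. Identity \eqref{eq:series} is truncated inverse sampling \citep{Ha45}. Using some indicators of a factor as instruments for others goes back to \citet{Ma64}, and cross-products of split data matrices appear in \citet{YA10}. Our nested trimming is inspired by repeated medians \citep{Si82}. The distance in Section~\ref{sec:ci} is that of \citet{ZLZ17}.

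\section{Split-proxy weighting}\label{sec:method}

Let $n\ge4$ be even, and divide the units into a training half and a test half. The tuning parameters are an integer $d\ge1$ and $\eta\in(0,1/4]$, which correspond to Assumptions~\ref{as:dense} and~\ref{as:overlap} below. Set $\zeta:=\eta/32$ and $b:=C_0d^2$, where $C_0$ is a sufficiently large constant depending only on $\eta$.

We first construct a noisy but nearly unbiased copy of $\pi(U)$. Write $\mb W$ and $\mb X$ for the training data with centred columns, and $\bar W,\bar X$ for the training means. Given a \emph{block} $B\subseteq\{2,\dots,p\}$ and an orthogonal projection $P$ on $\R^{n/2}$, define the \emph{proxy} $\hat\pi$ by
\begin{equation}\label{eq:proxy}
\hat w\in\mathop{\arg\min}_{\|w\|_2^2\le4d/b}\|P(\mb W-\mb X_Bw)\|_2,\qquad
\hat\pi(x):=\bar W+\hat w^\top(x_B-\bar X_B).
\end{equation}
This is two-stage least squares, with a constraint that keeps the noise of the proxy small however weak the instruments are.

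A \emph{split} $(B,I,J)$ is drawn by placing each $j\ge2$ independently in $B$, $I$ or $J$ with probabilities $b/p$, $1/3$ and $1/3$, and discarding it otherwise. Let $V$ hold the leading $4d$ left singular vectors of $\mb X_I^\top\mb X_J$ (a full orthonormal basis if $|I|\le4d$). The proxy of the split is \eqref{eq:proxy} with $P$ the projection onto the columns of $\mb X_IV$.

We next combine proxies as in \eqref{eq:series}, while guarding against blocks that meet $S$. The \emph{trimmed mean} of $N$ numbers is their average after removing the $\lfloor\zeta N\rfloor$ largest and the $\lfloor\zeta N\rfloor$ smallest. Put
\[
K:=\Big\lfloor\min\Big\{\frac{\log n}{2\eta},\frac{\zeta p}{24b^2}\Big\}\Big\rfloor,\qquad L:=\lceil2\zeta^{-2}\log(4/\zeta)\rceil.
\]
\begin{enumerate}
\item Form a tree of depth $K$ in which the root has $L\lceil\log n\rceil$ children and every other internal node has $L$. (If $K=0$ there is only the root.) Give each non-root node an independent split and its proxy.
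\item For a node $\nu$ at depth $k$, let $\hat\pi_1,\dots,\hat\pi_k$ be the proxies on the path from the root to $\nu$. With $[\,\cdot\,]$ denoting clipping to $[-n^{1/8},n^{1/8}]$, set
\begin{equation}\label{eq:muhat}
\hat\mu_\nu:=\frac2n\sum_{i\in\mathrm{test}}W_iY_i\Big[\prod_{l=1}^k\{1-\hat\pi_l(X_i)\}\Big].
\end{equation}
\item At a leaf put $\Psi_\nu:=\hat\mu_\nu$. At any other node let $\Psi_\nu$ be $\hat\mu_\nu$ plus the trimmed mean of the values $\Psi_{\nu'}$ of its children.
\end{enumerate}
The value at the root, clipped to $[0,1]$, estimates $\E g_1(U)$. Replacing $W$ by $1-W$ gives an estimate of $\E g_0(U)$, and $\hat\tau$ is the difference. For fixed $\eta$ the number of nodes is polynomial in $n$.

\section{Estimation guarantees}\label{sec:theory}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$. Unless stated otherwise, the constants $c,C>0$ depend only on $\eta$.

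\begin{assumption}[Dense confounding]\label{as:dense}
For every $j$ and every square-integrable function $v$ of $U$,
\[
\Cov\{X_j,v(U)\}^2\le d\Big[\frac1p\sum_{k=1}^p\Cov\{X_k,v(U)\}^2+\frac{\Var\{v(U)\}}n\Big].
\]
\end{assumption}

\begin{assumption}[Overlap]\label{as:overlap}
$W$ is binary and $\eta\le\pi(U)\le1-\eta$.
\end{assumption}

Assumption~\ref{as:dense} says that no feature of the confounder acts on one treatment much more than on the average treatment, apart from covariances of order $n^{-1/2}$. It is a bound on ridge leverage scores \citep[cf.][]{Ba13}. In a linear factor model it holds once $d\ge p\max_j\Gamma_j^\top(\Gamma\Gamma^\top)^{-1}\Gamma_j$, where $\Gamma_j$ is the $j$th column of $\Gamma$. This is the usual incoherence condition \citep{CR09}. It is unchanged when the rows of $\Gamma$ are rescaled, so it places no restriction on strength. Nonlinear examples are given in Section~\ref{sec:assume}.

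Let $r_\ell$ be the smallest non-zero eigenvalue of $\Cov\{m(U)\}$, with $r_\ell=\infty$ if there is none. For $r\ge0$, let $\mathcal P(s,d,r)$ be the class of models \eqref{eq:model} that satisfy both assumptions and have $|S|\le s$ and $r_\ell\ge r$. Define
\[
\epsilon_n:=n^{-1/2}+\min\{(nr)^{-1/2},(np)^{-1/4}\}.
\]

\begin{theorem}\label{thm:main}
There are $c,C>0$ such that for all $n,p,d$, all $r\ge0$ and all $s\le cp/d^2$,
\[
\sup_{\mathcal P(s,d,r)}\E|\hat\tau-\tau|\le C\{d^2\epsilon_n+\exp(-cp/d^4)\}.
\]
\end{theorem}

Each term is unavoidable.

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ such that for $p\ge32$, $d\ge2$, $s\ge1$ and $0\le r\le p/32$,
\[
\inf_{\tilde\tau}\sup_{\mathcal P(s,d,r)}\E|\tilde\tau-\tau|\ge c\,(\epsilon_n+4^{-p}),
\]
where the infimum is over all estimators.
\end{theorem}

For fixed $d$ and $p\ge C\log n$, the minimax rate is therefore $\epsilon_n$. When $p\le n$ it equals $n^{-1/2}$ for $r\ge1$, slows to $(nr)^{-1/2}$ for $\sqrt{p/n}\le r\le1$, and stays at $(np)^{-1/4}$ for all smaller $r$. In particular it is never slower than $n^{-1/4}$.

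Recovering the confounder plays no part. The proof of Theorem~\ref{thm:lower} contains models in which the other treatments explain at most a fraction $8r_\ell$ of the variance of $U$. With $r_\ell$ a small constant, Theorem~\ref{thm:main} still gives the parametric rate.

The result extends to the vector $\boldsymbol\tau=(\tau_1,\dots,\tau_p)$ of the effects of all treatments, which is supported on $S$.

\begin{corollary}\label{cor:vector}
Let constants depend also on $d$. Consider a model in $\mathcal P(s,d,r)$ in which every treatment satisfies Assumption~\ref{as:overlap}, with $s\le cp$ and $n\ge C\log p$. Suppose either that $p\ge n$, or that $r\ge1$ and $p\ge C\log n$. Then there is an estimator such that, with probability at least $1-1/p$,
\[
\|\hat{\boldsymbol\tau}-\boldsymbol\tau\|_2\lesssim\sqrt{\frac{s\log p}n}\qquad\text{and}\qquad
\|\hat{\boldsymbol\tau}-\boldsymbol\tau\|_1\lesssim s\sqrt{\frac{\log p}n}.
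\]
\end{corollary}

These are the familiar rates of the Lasso in an unconfounded linear model.

\section{Testing for edges and confidence intervals}\label{sec:testing}

\subsection{Testing for an edge}

Here $W$ may take any value in $[0,1]$. The population generalised covariance measure that underlies the edge test of \citet{WS25} is
\[
\theta:=\E\,\Cov(W,Y\given X_{-1},U)=\E(Z_1Y),
\]
where $X_{-1}:=(X_2,\dots,X_p)$. It vanishes if $1\notin S$. If $g=f(X^\top\beta^0+U^\top\delta^0)$ with $f$ unknown but strictly increasing, and $Z_1$ is non-degenerate, then $\theta$ has the sign of $\beta^0_1$.

Take $\eta=1/4$ and draw $L\lceil\log n\rceil$ independent splits. Let $\hat\theta$ be the trimmed mean over these of $\frac2n\sum_{i\in\mathrm{test}}Y_i\{W_i-\hat\pi(X_i)\}$, clipped to $[-1,1]$.

\begin{theorem}\label{thm:edge}
There are universal $c,C>0$ such that the following hold.
\begin{enumerate}
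\item[(i)] Under Assumption~\ref{as:dense}, if $r_\ell\ge r$ and $p\ge Cd^2(|S|+1)$, then $\E|\hat\theta-\theta|\le Cd\epsilon_n$. Hence rejecting `$1\notin S$' when $|\hat\theta|>Cd\epsilon_n/\alpha$ gives a test of level $\alpha$, with power at least $1-\alpha$ whenever $|\theta|>2Cd\epsilon_n/\alpha$.
\item[(ii)] For $p\ge32$, the class $\mathcal P(1,2,r)$ contains a model with $S=\emptyset$ and a model with $\theta\ge c\epsilon_n$ such that the error probabilities of any test between them sum to at least $3/4$.
\end{enumerate}
\end{theorem}

There is no exponential term, so a bounded number of treatments already allows consistent testing. The choice $r=0$ is valid at every strength.

\subsection{Efficient confidence intervals}\label{sec:ci}

In a nonlinear factor model, $\Cov\{m(U)\}$ typically has many tiny eigenvalues even when $U$ acts strongly on $X$. Nonlinear instruments then do better than Theorem~\ref{thm:main} suggests. Call a function on a cube $[-1,1]^q$ \emph{$A$-analytic} if it extends holomorphically to the complex $1/A$-neighbourhood of the cube, with modulus at most $A$.

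\begin{assumption}\label{as:smooth}
For constants $q$ and $A\ge1$, and all $u,u'\in[-1,1]^q$:
\begin{enumerate}
\item[(i)] $U$ takes values in $[-1,1]^q$, where it has density at least $1/A$;
\item[(ii)] each $m_j$ is $A$-analytic, and $p^{-1}\|m(u)-m(u')\|_2^2\ge\|u-u'\|_2^2/A$;
\item[(iii)] $|g_w(u)-g_w(u')|\le A\|u-u'\|_2^{1/A}$ for $w=0,1$.
\end{enumerate}
\end{assumption}

Write $\ell:=\log n$. For this procedure we take $K:=\lceil\ell/\eta\rceil$, radii $h_1:=\ell^{-c_1}$ and $h_2:=\ell^{-c_2}$, and $b:=\ell^{c_3}$. Place each $j\ge2$ independently in one of $I,B_1,\dots,B_K$, with probability $b/p$ for each, and discard it otherwise. For a unit $i$ and a training unit $i'$, let
\[
\dist(i,i'):=\max_{i''}\,b^{-1}\big|(X_{i,I}-X_{i',I})^\top X_{i'',I}\big|,
\]
where $i''$ runs over training units other than $i$ and $i'$.
\begin{enumerate}
\item Choose as centres a maximal set of training units at pairwise distance greater than $h_1$. Attach every training unit to a centre within distance $h_1$, and let $P$ average within the resulting clusters.
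\item Let $\tilde\pi_l$ be the proxy \eqref{eq:proxy} for $(B_l,P)$, clipped to $[\eta/2,1]$. Set $\hat\Phi(x):=\sum_{k=0}^K\prod_{l=1}^k\{1-\tilde\pi_l(x)\}$.
\item For a test unit $i$, let $\hat g_i$ be the mean outcome of the treated training units within distance $h_2$ (zero if there are none). Compute $\hat g_i+W_i(Y_i-\hat g_i)\hat\Phi(X_i)$.
\item Subtract the same quantity computed with $1-W$ in place of $W$, to obtain a score for unit $i$. Exchange the two halves, and let $\check\tau$ and $\hat\sigma^2$ be the sample mean and variance of all $n$ scores.
\end{enumerate}

\begin{theorem}\label{thm:eff}
Suppose Assumptions~\ref{as:dense}--\ref{as:smooth} hold with $d\le(\log n)^A$. There are $c_1,c_2,c_3,C$, depending only on $(A,q,\eta)$, such that if $p\ge(|S|+1)(\log n)^C$, then uniformly over such models,
\[
\sqrt n(\check\tau-\tau)=\frac1{\sqrt n}\sum_{i=1}^n\phi(Y_i,W_i,U_i)+o_P(1),\qquad\hat\sigma^2=\E\phi^2+o_P(1),
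\]
where
\[
\phi:=g_1(U)-g_0(U)-\tau+\frac{W\{Y-g_1(U)\}}{\pi(U)}-\frac{(1-W)\{Y-g_0(U)\}}{1-\pi(U)}.
\]
If $\E\phi^2$ is bounded away from zero, then $\sqrt n(\check\tau-\tau)/\hat\sigma$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

The function $\phi$ is the efficient influence function when $(Y,W,U)$ is observed \citep{Ha98}. It is attained here although $U$ can in general be located only to within $p^{-1/2}$, a negative power of $\log n$ at the smallest permitted $p$. No relation between $q$ and the smoothness of the outcome is needed.

\section{On the assumptions}\label{sec:assume}

Assumption~\ref{as:dense} holds when the treatments are drawn from a smooth family. The family need not be known, and it need not depend smoothly on the confounder.

\begin{proposition}\label{prop:dense}
Let $m_j(u)=\varphi(a_j,u)$, where $a_1,\dots,a_p$ are i.i.d.\ on $[-1,1]^{q'}$ with density at least $1/A$, and $\varphi(\cdot,u)$ is $A$-analytic for every $u$. There is $C$, depending only on $(A,q')$, such that with probability at least $1-C(\log n)^{4q'}/p$ over the $a_j$, Assumption~\ref{as:dense} holds with $d\le C(\log n)^{2q'}$.
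\end{proposition}

For such models Theorem~\ref{thm:main} gives the rate $n^{-1/2}+(np)^{-1/4}$ up to logarithmic factors, once $p/(|S|+1)$ exceeds a power of $\log n$. An example is the logistic factor model $m_j(u)=\{1+\exp(-a_j^\top u)\}^{-1}$ on $[-1,1]^q$. There $|m_j(u)-m_j(u')|\gtrsim|a_j^\top(u-u')|$, so Assumption~\ref{as:smooth}(ii) also holds with probability tending to one.

Finally, we show what sparsity and conditional independence contribute. Say that the noise is \emph{weakly dependent} if, in place of the independence in \eqref{eq:model}, we know only that $W$ is independent of $X_{-1}$ given $U$ and that $\E\{\exp(x^\top Z)\given U\}\le\exp(\|x\|_2^2/2)$ for all $x\in\R^p$.

\begin{theorem}\label{thm:drop}
Fix $d\ge2$ and let $p\ge32$. Under Assumptions~\ref{as:dense} and~\ref{as:overlap}, the minimax risk for $\tau$ is of order $n^{-1/2}+p^{-1/2}$ in each of the following classes: (a) conditionally independent noise and unrestricted $S$; (b) weakly dependent noise and $|S|\le1$; (c) weakly dependent noise and unrestricted $S$.
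\end{theorem}

Thus neither assumption is needed for the parametric rate when $p\gtrsim n$, and both are needed to improve on $p^{-1/2}$.

\newpage
\appendix
\section*{Supplementary material}

Sections~\ref{app:main}--\ref{app:assume} prove the results in the order in which they were stated. Section~\ref{app:facts} collects four standard facts, labelled (F1)--(F4). The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector, the operator norm of a matrix, or the $L^2$ norm of a function of $U$. The Frobenius norm is $\|\cdot\|_\Fr$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first turn Assumption~\ref{as:dense} into an approximate factor model with isotropic loadings. All of the ill-conditioning is moved into the covariance of the factors.

\begin{lemma}\label{lem:structure}
Under Assumption~\ref{as:dense} and $r_\ell\ge r$, we can write $m_j(U)=\E X_j+\gamma_j^\top F(U)+\rho_j(U)$, where $F$ and $\rho_j$ are centred, $F$ has dimension at most $2d$, and
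\[
\frac1p\sum_j\gamma_j\gamma_j^\top=\Id,\quad\|\gamma_j\|^2\le2d,\quad\|\rho_j\|^2\le\frac{2d}n,\quad F^\top F\le1,\quad\Lambda:=\E FF^\top\succeq\frac rp\,\Id.
\]
\end{lemma}

\begin{proof}
Let $\tilde m_j:=m_j-\E X_j$, and consider the operator $\mathcal K:=p^{-1}\sum_j\tilde m_j\otimes\tilde m_j$ on centred square-integrable functions of $U$. Its non-zero eigenvalues are those of $\Cov\{m(U)\}/p$. Assumption~\ref{as:dense} reads
\[
\langle\tilde m_j,v\rangle^2\le d\{\langle v,\mathcal Kv\rangle+\|v\|^2/n\}.
\]
Let $(\lambda_k,\phi_k)$ be the orthonormal eigenpairs with $\lambda_k>1/n$. Set $F_k:=\lambda_k^{1/2}\phi_k$, $\gamma_{jk}:=\lambda_k^{-1/2}\langle\tilde m_j,\phi_k\rangle$ and $\rho_j:=\tilde m_j-\gamma_j^\top F$. The first and last claims in the display are immediate.

Taking $v=\sum_k\gamma_{jk}\lambda_k^{-1/2}\phi_k$ gives $\|\gamma_j\|^4\le2d\|\gamma_j\|^2$. Averaging $\|\gamma_j\|^2\le2d$ over $j$ bounds the dimension. As $\rho_j$ is orthogonal to the $\phi_k$, taking $v=\rho_j$ gives $\|\rho_j\|^4\le2d\|\rho_j\|^2/n$. Finally, the eigenvalue equation gives $F=p^{-1}\sum_j\gamma_j\tilde m_j$, so $F^\top F\le p^{-1}\sum_j\tilde m_j^2\le1$.
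\end{proof}

For a set $T$, let $G_T$ be the matrix with rows $\gamma_j^\top$, $j\in T$. Call $T$ \emph{$a$-balanced} if $|T|\le2a$ and the eigenvalues of $G_T^\top G_T$ lie in $[a/2,3a/2]$. Suppose $T$ contains each $j\ge2$ independently with probability $a/p$. Then $\Var|T|\le a$ and $\E\|G_T^\top G_T/a-\Id\|_\Fr^2\le4d^2/a+4d^2/p^2\le8d^2/a$. By Chebyshev's inequality,
\begin{equation}\label{eq:balanced}
\pr(T\text{ is not $a$-balanced})\le33d^2/a.
\end{equation}
A split is \emph{balanced} if $B$ is $b$-balanced and $I,J$ are $(p/3)$-balanced.

With the training data held fixed, the bias of a proxy is
\[
e(u):=\E\{\hat\pi(X)\given U=u\}-\pi(u),\qquad\text{so that}\qquad\hat\pi(X)=\pi(U)+e(U)+\hat w^\top Z_B.
\]
Put $\mu_k:=\E[\pi(U)g_1(U)\{1-\pi(U)\}^k]$ and $\beta:=1-\eta/2$. The theorem follows from the next two lemmas, which are proved in Section~\ref{app:lemmas}.

\begin{lemma}\label{lem:proxy}
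Under Assumption~\ref{as:dense} and $r_\ell\ge r$, the proxy of any fixed balanced split satisfies $\E\|e\|^2\lesssim d^2\epsilon_n^2$.
\end{lemma}

\begin{lemma}\label{lem:path}
Suppose in addition that Assumption~\ref{as:overlap} holds. Fix $k\ge0$ balanced splits whose blocks are disjoint from each other and from $S$. Then the statistic \eqref{eq:muhat} formed from their proxies satisfies
\[
\E|\hat\mu_\nu-\mu_k|\le\delta_k:=Cd^2\epsilon_n(k+1)(\beta^k+n^{-1/8}).
\]
\end{lemma}

\subsection{Proof of the theorem}\label{app:tree}

Call a non-root node \emph{clean} if its split is balanced and its block avoids $S$ and the blocks of its ancestors. The root counts as clean. Call a node \emph{sound} if it is clean and at most a fraction $\zeta$ of its children, if it has any, are unsound. These properties do not depend on the data.

If $K=0$ the root is sound, so suppose $K\ge1$. Then $p\ge3b$. Condition on the splits of the ancestors of a non-root node, and suppose these ancestors are clean. By \eqref{eq:balanced}, the node fails to be clean with probability at most
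\begin{equation}\label{eq:clean}
99d^2/b+(s+2bK)b/p\le\zeta/4,
\end{equation}
provided $C_0\ge1188/\zeta$ and $s\le\zeta p/(12b)$.

We claim that the node is unsound with conditional probability at most $\zeta/2$. This holds at the leaves. Suppose it holds one level down. Given also a clean split at the node, its children are unsound independently, each with probability at most $\zeta/2$. By Hoeffding's inequality, more than $\zeta L$ of them are unsound with probability at most $e^{-\zeta^2L/2}\le\zeta/4$. This proves the claim. The same argument shows that the root is unsound with probability at most $1/n$.

Now condition on splits for which the root is sound. Let $\nu$ be a sound node at depth $k$ with clean ancestors. By Lemma~\ref{lem:path} and (F3),
\[
\E\Big|\Psi_\nu-\sum_{l=k}^K\mu_l\Big|\le\delta_k+\frac1{1-2\zeta}\max_{\nu'}\E\Big|\Psi_{\nu'}-\sum_{l=k+1}^K\mu_l\Big|,
\]
where $\nu'$ runs over the sound children, and the last term is absent at a leaf. We have $(1-2\zeta)^{-1}\le e^{\eta/8}$, $\beta\le e^{-\eta/2}$ and $e^{K\eta/8}\le n^{1/16}$. Iterating therefore gives
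\[
\E\Big|\Psi_{\mathrm{root}}-\sum_{k=0}^K\mu_k\Big|\le\sum_{k=0}^Ke^{k\eta/8}\delta_k
\lesssim d^2\epsilon_n\{1+(K+1)^2n^{-1/16}\}\lesssim d^2\epsilon_n.
\]
The remainder of the geometric series is
\[
0\le\E g_1(U)-\sum_{k=0}^K\mu_k=\E[g_1(U)\{1-\pi(U)\}^{K+1}]\le e^{-\eta(K+1)}\le n^{-1/2}+e^{-cp/d^4}.
\]
Clipping to $[0,1]$ cannot increase the error, and it limits the contribution of an unsound root to $1/n$. The assumptions are unchanged when $W$ is replaced by $1-W$, so the same bound holds for $\E g_0(U)$. \qed

\subsection{Proofs of Lemmas~\ref{lem:proxy} and~\ref{lem:path}}\label{app:lemmas}

Let $H$ be the centring matrix on $\R^{n/2}$. On the training half, let $\mb U$ collect the confounders, let $\mb Z$ and $\mb R$ have entries $Z_{ij}$ and $\rho_j(U_i)$, and let $\mb F$ be the centred version of the matrix with rows $F(U_i)^\top$. Subscripts select columns. Then
\[
\mb X_T=\mb FG_T^\top+\mb E_T,\qquad\mb E:=H(\mb Z+\mb R),\qquad\E\|\mb R_j\|^2\le d.
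\]
Given $\mb U$, the entries of $\mb Z$ are independent and centred, and each lies in an interval of length one. We write $\rem$ for a non-negative random variable with $\E\rem\lesssim d^2/n$, which may change from line to line.

The following lemma holds for any value of $b$, and is used again for Theorem~\ref{thm:eff}.

\begin{lemma}\label{lem:general}
Let $B$ be $b$-balanced, and let $P$ be a function of the training columns outside $B\cup\{1\}$. For the proxy \eqref{eq:proxy}, set $\Delta:=\gamma_1-G_B^\top\hat w$, $\mb f:=\mb F\Delta$ and $\sigma^2:=\Delta^\top\Lambda\Delta$. Then
\[
\|\Delta\|\le4\sqrt d,\qquad\|e\|^2\le2\sigma^2+\rem,\qquad\sigma^2\le4\|\mb f\|^2/n+\rem,\qquad\|P\mb f\|\le\xi,
\]
where $\xi:=2\|P\mb E_1\|+4\sqrt{d/b}\,\|P\mb E_B\|_\Fr$. Given $\mb U$ and the columns of $\mb Z$ outside $B\cup\{1\}$, the conditional mean of $\xi^2$ is at most a constant times
\begin{equation}\label{eq:xi}
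d\,\mathrm{rank}(P)+\|\mb R_1\|^2+(d/b)\|\mb R_B\|_\Fr^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\Delta\|\le\sqrt{2d}+\sqrt{6d}\le4\sqrt d$. Next,
\[
e=-\Delta^\top F+(\bar W-\E W)-\hat w^\top(\bar X_B-\E X_B)-(\rho_1-\hat w^\top\rho_B).
\]
Since $\|\hat w\|^2|B|\le8d$, the Cauchy--Schwarz inequality bounds the squared norm of each of the last three terms by $\rem$.

Let $\bar F$ and $\hat\Lambda$ be the training means of $F$ and $FF^\top$, and let $\lambda_+$ be the positive part of the largest eigenvalue of $\Lambda-2\hat\Lambda$. Then
\[
\sigma^2\le2\Delta^\top\hat\Lambda\Delta+16d\lambda_+\le4\|\mb f\|^2/n+32d\|\bar F\|^2+16d\lambda_+.
\]
Here $\E\|\bar F\|^2\le2/n$, and $\E\lambda_+\le4\log(1+2d)/n$ by (F2).

The vector $w^*:=G_B(G_B^\top G_B)^{-1}\gamma_1$ is feasible in \eqref{eq:proxy} and satisfies $G_B^\top w^*=\gamma_1$. Hence
\[
\|P(\mb f+\mb E_1-\mb E_B\hat w)\|\le\|P(\mb E_1-\mb E_Bw^*)\|,
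\]
which gives $\|P\mb f\|\le\xi$. For $j\in B\cup\{1\}$, the conditional mean of $\|PH\mb Z_j\|^2$ is at most $\mathrm{tr}(HPH)\le\mathrm{rank}(P)$. This gives \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proxy}]
We must pass from $\|P\mb f\|$ to $\|\mb f\|$ without an eigenvalue gap. Let $P_F$ project onto the columns of $\mb F$, and put $\omega:=\|P_F\mb E\|_\Fr$ and $\chi:=\|\mb E_I^\top\mb E_J\|$.

\emph{Step 1: directions discarded by $V$ carry little signal.} In the decomposition
\[
\mb X_I^\top\mb X_J=G_I\mb F^\top\mb X_J+\mb E_I^\top\mb FG_J^\top+\mb E_I^\top\mb E_J,
\]
the first two terms have total rank at most $4d$. Hence $\|(\Id-VV^\top)\mb X_I^\top\mb X_J\|\le\chi$. Let $a$ be a unit vector with $V^\top a=0$, and put $y:=G_J(G_J^\top G_J)^{-1}G_I^\top a$. Balance gives $\|y\|^2\le3$, and $\mb v:=\mb FG_I^\top a$ equals $\mb FG_J^\top y$. Thus
\[
\sqrt3\chi\ge a^\top\mb X_I^\top\mb X_Jy=(\mb v+\mb E_Ia)^\top(\mb v+\mb E_Jy)\ge\|\mb v\|^2-3\omega\|\mb v\|-\sqrt3\chi.
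\]
It follows that $\kappa:=\|\mb FG_I^\top(\Id-VV^\top)\|$ satisfies $\kappa^2\lesssim\omega^2+\chi$.

\emph{Step 2: an instrument for $\mb f$.} Let $u:=G_I(G_I^\top G_I)^{-1}\Delta$, so that $\|u\|^2\le6\|\Delta\|^2/p$. The vector
\[
\mb t:=\mb X_IVV^\top u=\mb f-\mb FG_I^\top(\Id-VV^\top)u+\mb E_IVV^\top u
\]
lies in the range of $P$, so $\mb t^\top\mb f\le\xi\|\mb t\|$. Therefore
\[
\|\mb f\|^2-(\kappa+\omega)\|u\|\|\mb f\|\le\mb t^\top\mb f\le\xi\big\{\|\mb f\|+(\kappa+\|\mb R\|_\Fr+\|\mb Z_I\|)\|u\|\big\},
\]
and so
\begin{equation}\label{eq:f}
\|\mb f\|^2\lesssim\xi^2+(\omega^2+\chi+\|\mb R\|_\Fr^2)\frac{\|\Delta\|^2}p+\xi\|\mb Z_I\|\frac{\|\Delta\|}{\sqrt p}.
\end{equation}

\emph{Step 3: moments.} We have $\E\|\mb R\|_\Fr^2\le dp$. As $P_F$ is a function of $\mb U$ of rank at most $2d$, also $\E\omega^2\lesssim dp$. Next, $\chi\le\chi_0+\chi_1$, where
\[
\chi_0:=\|\mb Z_I^\top H\mb Z_J\|,\qquad\chi_1:=2\|\mb R^\top H\mb Z\|_\Fr+\|\mb R\|_\Fr^2.
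\]
Since $\E\|\mb R^\top H\mb Z\|_\Fr^2\le p\,\E\|\mb R\|_\Fr^2$, we get $\E\chi_1\lesssim dp$. By (F1), $\E(\|\mb Z_I\|^2\given\mb U)\lesssim n+p$. Applying (F1) again, given $(\mb U,\mb Z_I)$, yields $\E\chi_0^2\lesssim p(n+p)$. Finally, $\mathrm{rank}(P)\le4d$ and the other terms in \eqref{eq:xi} are functions of $\mb U$. Hence $\E\xi^2\lesssim d^2$ and $\E(\xi^2\|\mb Z_I\|^2)\lesssim d^2(n+p)$.

Combining these bounds with \eqref{eq:f} and Lemma~\ref{lem:general},
\[
\sigma^2\lesssim\rem+\Xi\|\Delta\|,\qquad\Xi:=\frac{\sqrt d\,\chi_0}{np}+\frac{\xi\|\mb Z_I\|}{n\sqrt p},\qquad\E\Xi^2\lesssim d^2\Big(\frac1{np}+\frac1{n^2}\Big).
\]
Using $\|\Delta\|\le4\sqrt d$ gives $\E\sigma^2\lesssim d^2\{n^{-1}+(np)^{-1/2}\}$, which suffices if $p\ge n$ or $r=0$. Otherwise we also have $\|\Delta\|\le\sigma\sqrt{p/r}$. Then $\sigma^2\lesssim\rem+\Xi^2p/r$, and so $\E\sigma^2\lesssim d^2\{n^{-1}+(nr)^{-1}\}$. The result follows from $\|e\|^2\le2\sigma^2+\rem$.
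\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Condition on the training data, and put $\Pi:=\prod_{l\le k}\{1-\hat\pi_l(X)\}$. Given $U$, the factors of $\Pi$ are independent of each other and of $(W,X_S)$. Hence
\[
\E(WY[\Pi]\given U)=\pi(U)g_1(U)\,\E([\Pi]\given U).
\]
Let $\mathcal U:=\{u:|e_l(u)|\le\eta/4\text{ for all }l\}$. Then $\varpi:=\pr(U\notin\mathcal U)\le16\eta^{-2}\sum_l\|e_l\|^2$.

Given $U$, the noise $\hat w^\top Z_B$ of each proxy is sub-Gaussian with variance proxy $d/b$. For large $C_0$ its conditional $L^5$ norm is thus at most $\eta/4$. On $\mathcal U$ each factor therefore has conditional $L^5$ norm at most $\beta$, and $\E(|\Pi|^5\given U)\le\beta^{5k}$. Consequently, on $\mathcal U$,
\[
\E(|\Pi-[\Pi]|\given U)\le\beta^{5k}n^{-1/2},\qquad
\big|\E(\Pi\given U)-\{1-\pi(U)\}^k\big|\le\beta^{k-1}\sum_l|e_l(U)|.
\]
Outside $\mathcal U$ we use $|[\Pi]|\le n^{1/8}$. The conditional bias and variance of $\hat\mu_\nu$ are then at most
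\[
\beta^kn^{-1/2}+\beta^{k-1}\sum_l\|e_l\|+2n^{1/8}\varpi\qquad\text{and}\qquad\frac2n(\beta^{2k}+n^{1/4}\varpi).
\]
By Lemma~\ref{lem:proxy}, $\E\|e_l\|\lesssim d\epsilon_n$ and $\E\varpi\lesssim kd^2\epsilon_n^2$. The result follows since $n^{-1/2}\le\epsilon_n\le2n^{-1/4}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:edge}(ii)}\label{app:lower}

All observed variables below are binary, and a tilde denotes the recoding $\tilde Y:=2Y-1$.

\subsection{The term $\epsilon_n$}

Put $r':=\max\{r,\sqrt{p/n}\}$ and $t:=\{n\min(r',1)\}^{-1/2}/16$, so that $t\ge\epsilon_n/32$. We construct $P_0,P_1\in\mathcal P(1,2,r)$ such that $S=\emptyset$ under $P_0$, while $\tau=t/2$ and $\theta=t/8$ under $P_1$. The laws of the observed sample will have Kullback--Leibler divergence at most $1/8$, and so total variation distance at most $1/4$. This proves Theorem~\ref{thm:edge}(ii) and, by Le Cam's two-point bound, the first term of Theorem~\ref{thm:lower}.

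If $r'>1$, take $U$ constant and all treatments fair coins. Let $\E(\tilde Y\given X)$ be $0$ under $P_0$ and $t\tilde W/2$ under $P_1$. The chi-squared divergence for one unit is $t^2/4$, which is enough.

Now let $r'\le1$ and $a^2:=4r'/(p-1)$. Since $r'^2\ge p/n$, we have $t\le a\le1/2$. Let $U$ be uniform on $\{-1,1\}$, let $\E(\tilde X_j\given U)=aU$ for $j\ge2$, and set
\begin{align*}
P_0:&\quad\E(\tilde W\given U)=tU,&&\E(\tilde Y\given X,U)=U/2,\\
P_1:&\quad\E(\tilde W\given U)=0,&&\E(\tilde Y\given X,U)=U/2+t\tilde W/2.
\end{align*}
Both models satisfy Assumption~\ref{as:dense} with $d=2$ and Assumption~\ref{as:overlap}, and have $r_\ell\ge(p-1)a^2/4=r'$.

The law of $X_{-1}$ is the same in both. With $\bar u:=\E(U\given X_{-1})$,
\[
P_1(\tilde w,\tilde y\given X_{-1})=\frac{1+\bar u\tilde y/2+t\tilde w\tilde y/2}4\ge\frac1{16},\qquad
(P_0-P_1)(\tilde w,\tilde y\given X_{-1})=\frac{t\bar u\tilde w}4.
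\]
The chi-squared divergence for one unit is therefore at most $4t^2\E\bar u^2$. Write $\mathcal I$ for mutual information. By Pinsker's inequality and conditional independence,
\[
\E\bar u^2\le2\,\mathcal I(U;X_{-1})\le2\sum_{j\ge2}\mathcal I(U;X_j)\le2(p-1)a^2=8r'.
\]
The divergence for the sample is thus at most $32nt^2r'=1/8$.

\subsection{The exponential term}\label{app:exp}

Let $U:=(2+\cos\Theta)/4$ with $\Theta$ uniform on $(0,\pi)$, and let all treatments be Bernoulli$(U)$ given $U$. Both assumptions hold with $d=1$, and $r_\ell=p/32$. Let $h=h(U,X_{-1})$ satisfy $|h|\le1$ and $\E(h\given X_{-1})=0$. Consider the two outcome models
\[
\pr_\pm(Y=1\given X,U)=W\Big(\frac12\pm\frac h{8U}\Big).
\]
The probability of $\{Y=1,W=1,X_{-1}=x\}$ is $\E\{(U/2\pm h/8)\mathbf 1(X_{-1}=x)\}$, which does not depend on the sign. So $(Y,X)$ has the same law in both models, whereas
\begin{equation}\label{eq:gap}
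\tau_+-\tau_-=\E(h/U)/4.
\end{equation}

Take $h=\cos(p\Theta)$, so that $S=\{1\}$. This choice is admissible because $\pr(X_{-1}=x\given U)$ is a polynomial of degree $p-1$ in $\cos\Theta$. The Poisson kernel expansion
\[
\frac1{2+\cos\Theta}=\frac1{\sqrt3}\Big\{1+2\sum_{k\ge1}(\sqrt3-2)^k\cos(k\Theta)\Big\}
\]
gives $|\tau_+-\tau_-|=(2-\sqrt3)^p/\sqrt3\ge4^{-p}/\sqrt3$. Any estimator has risk at least half of this in one of the two models. \qed

\section{Proofs of Corollary~\ref{cor:vector} and Theorem~\ref{thm:edge}(i)}

For the corollary, form $M:=\lceil16\log p\rceil$ disjoint groups of $n':=2\lfloor n/(2M)\rfloor$ units. Assumption~\ref{as:dense} remains true with $n'$ in place of $n$. Under either condition, Theorem~\ref{thm:main} gives from each group an estimate of $\tau_j$ with mean absolute error at most $t/4$, where $t:=C\sqrt{\log p/n}$. By the Markov and Hoeffding inequalities, the median of these estimates errs by more than $t$ with probability at most $e^{-M/8}\le p^{-2}$. Set to zero all medians of absolute value at most $t$. With probability at least $1-1/p$, the result vanishes outside $S$ and errs by at most $2t$ in each coordinate of $S$. \qed

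For Theorem~\ref{thm:edge}(i), consider a balanced split with $B\cap S=\emptyset$, and condition on the training data. We have $W-\hat\pi(X)=Z_1-e(U)-\hat w^\top Z_B$ and $\E(YZ_B)=0$. So $Y\{W-\hat\pi(X)\}$ has mean $\theta-\E\{Ye(U)\}$ and second moment at most $2+\|e\|^2$. By Lemma~\ref{lem:proxy}, its test average has mean absolute error $O(d\epsilon_n)$.

As in \eqref{eq:clean}, a split fails to be of this kind with probability at most $\zeta/4$. By Hoeffding's inequality, more than a fraction $\zeta$ of the splits fail with probability at most $1/n$. The risk bound now follows from (F3), and the claims about the test from Markov's inequality. \qed

\section{Proof of Theorem~\ref{thm:eff}}

Constants may now depend on $(A,q,\eta)$, and limits are taken along an arbitrary sequence of models. We take $c_1:=2q+6$, choose $c_2\ge c_1$ in Step 4, and set $c_3:=2c_2+2A+2$ and $C:=c_3+2$. The set $I\cup B_1\cup\dots\cup B_K$ meets $S$ with probability at most $|S|(K+1)b/p\to0$. By \eqref{eq:balanced}, all the blocks are $b$-balanced with probability tending to one. We work on these events. By symmetry, it suffices to treat one test half and the treated arm.

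\emph{Step 1: the distance.} Let $\mathcal M(u,u'):=p^{-1}\sum_{j\ge2}m_j(u)m_j(u')$, which is Lipschitz by (F4). For $i\ne i''$ and given the confounders, $b^{-1}X_{i,I}^\top X_{i'',I}$ is a sum of independent terms in $[0,1/b]$, the randomness being that of $I$ and the noise. Its mean is $\mathcal M(U_i,U_{i''})$ and its variance is at most $1/b$. Since $bh_2^2\ge\ell^2$, Bernstein's inequality shows that with probability tending to one all these sums lie within $h_2/4$ of their means.

For any fixed $c>0$, a Chernoff bound over a grid shows that, with probability tending to one, every ball of radius $ch_2$ centred in the cube contains $\gtrsim nh_2^q$ treated training units. On these events, for $h\in\{h_1,h_2\}$ and suitable $c,C'$,
\begin{equation}\label{eq:geometry}
\|U_i-U_{i'}\|\le ch\quad\Longrightarrow\quad\dist(i,i')\le h\quad\Longrightarrow\quad\|U_i-U_{i'}\|^2\le C'h.
\end{equation}
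The first implication follows from the Lipschitz property. For the second, let $\psi:=\mathcal M(U_i,\cdot)-\mathcal M(U_{i'},\cdot)$. Then $|\psi(U_{i''})|\le3h/2$ at all other training units. These form an $O(h)$-net of the cube, so $\sup|\psi|\lesssim h$. By Assumption~\ref{as:smooth}(ii),
\[
\|U_i-U_{i'}\|^2/A\le\psi(U_i)-\psi(U_{i'})+1/p\lesssim h.
\]
In terms of the confounder, \eqref{eq:geometry} shows that the centres are $ch_1$-separated and that the clusters have diameter $O(h_1^{1/2})$. In particular $\mathrm{rank}(P)\lesssim h_1^{-q}$.

\emph{Step 2: the proxies.} Fix a block and use the notation of Lemma~\ref{lem:general}. The function $v:=\Delta^\top F+\rho_1-\hat w^\top\rho_B$ differs from $m_1-\hat w^\top m_B$ by a constant, and $\|\hat w\|_1\le\sqrt{8d}$. By (F4), it is uniformly within $O(\sqrt d/n)$ of a polynomial of degree $O(\ell)$ in each variable. By (F4) and Assumption~\ref{as:smooth}(i), this polynomial has Lipschitz constant $\lesssim\ell^{q+2}(\|v\|+\sqrt d/n)$.

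Since $\ell^{q+2}h_1^{1/2}=1/\ell$, the oscillation of $v$ on each cluster is $\lesssim\|v\|/\ell+\sqrt d/n$. The population and training mean squares of $\rho_1-\hat w^\top\rho_B$ are both at most $\rem$, and $P$ fixes constant vectors. Hence
\[
\|(\Id-P)\mb f\|^2/n\lesssim\sigma^2/\ell^2+\rem.
\]
Lemma~\ref{lem:general} now gives $\sigma^2\lesssim\xi^2/n+\sigma^2/\ell^2+\rem$. For large $n$ it follows that $\|e\|^2\lesssim\xi^2/n+\rem$. Summing over the blocks and using \eqref{eq:xi},
\begin{equation}\label{eq:el}
\max_l\|e_l\|^2=O_P(Kd^2h_1^{-q}/n)=O_P(\ell^{2c_4}/n),
\end{equation}
where $c_4$ depends only on $(A,q)$.

\emph{Step 3: the weights.} Hold the training data fixed and put $\bar\pi_l(u):=\E\{\tilde\pi_l(X)\given U=u\}$. If $|e_l(u)|\le\eta/4$, clipping acts only when the noise of the proxy exceeds $\eta/4$ in size, and it moves the proxy by no more than this noise. It therefore changes the mean by $O(e^{-cb/d})=O(1/n)$. Otherwise $|\bar\pi_l(u)-\pi(u)|\le1\le4|e_l(u)|/\eta$. In both cases $|\bar\pi_l-\pi|\lesssim|e_l|+1/n$. We also have $\E\{\tilde\pi_l(X)-\pi(U)\}^2\le\|e_l\|^2+d/b$.

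On $[\eta/2,1]^K$, the function $\Phi(x):=\sum_{k=0}^K\prod_{l\le k}(1-x_l)$ satisfies $0\le\Phi\le2/\eta$ and $|\partial_l\Phi|\le2\beta^{l-1}/\eta$. Moreover $|\Phi(\pi,\dots,\pi)-1/\pi|\le1/(\eta n)$. By conditional independence, $\bar\Phi(U):=\E\{\hat\Phi(X)\given U\}$ equals $\Phi(\bar\pi_1(U),\dots,\bar\pi_K(U))$. With \eqref{eq:el} we obtain
\begin{equation}\label{eq:weights}
\|1-\pi\bar\Phi\|=O_P(\ell^{c_4}n^{-1/2}),\qquad\E\{\hat\Phi(X)-1/\pi(U)\}^2=o_P(1).
\end{equation}

\emph{Step 4: the expansion.} Given $(U_i,W_i,X_{i,I})$ for all units, the treated training outcomes are independent with means $g_1(U_{i'})$. Step 1, Assumption~\ref{as:smooth}(iii) and Hoeffding's inequality therefore give
\[
\max_i|\hat g_i-g_1(U_i)|=O_P\big(h_2^{1/(2A)}+\{\ell/(nh_2^q)\}^{1/2}\big).
\]
We choose $c_2>2Ac_4$, which makes this $o_P(\ell^{-c_4})$.

The quantity computed for test unit $i$ differs from $g_1(U_i)+W_i\{Y_i-g_1(U_i)\}/\pi(U_i)$ by
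\[
D_i:=\{\hat g_i-g_1(U_i)\}\{1-W_i\hat\Phi(X_i)\}+W_i\{Y_i-g_1(U_i)\}\{\hat\Phi(X_i)-1/\pi(U_i)\}.
\]
Condition on the random sets, the training half and $(U_i,X_{i,I})$ for all test units. The $D_i$ are then independent. As $I$ and the blocks avoid $S\cup\{1\}$, the second term has mean zero, and the first has mean $\{\hat g_i-g_1(U_i)\}\{1-\pi(U_i)\bar\Phi(U_i)\}$.

By \eqref{eq:weights} and Markov's inequality, the average of these conditional means is $o_P(n^{-1/2})$, and the average conditional second moment is $o_P(1)$. Hence $n^{-1/2}\sum_iD_i$ and $n^{-1}\sum_iD_i^2$ are both $o_P(1)$. As $\phi$ is bounded, both expansions follow, and Lindeberg's theorem gives the normal limit. \qed

\section{Proofs of Proposition~\ref{prop:dense} and Theorem~\ref{thm:drop}}\label{app:assume}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
If $\Var\{v(U)\}=1$, then $c_v(a):=\Cov\{\varphi(a,U),v(U)\}$ is $A$-analytic. By (F4) it is uniformly within $1/n$ of a polynomial $Q_v$ of degree at most $D\lesssim\log n$ in each variable. Every polynomial $Q$ of this degree satisfies $\sup Q^2\le d_0\,\E Q(a_1)^2$, where $d_0:=A(D+1)^{2q'}$.

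Let $\psi(a)$ list a basis of these polynomials that is orthonormal for the law of $a_1$. The last inequality gives $\psi(a)^\top\psi(a)\le d_0$. By Chebyshev's inequality in Frobenius norm, $p^{-1}\sum_k\psi(a_k)\psi(a_k)^\top\succeq\Id/2$ with probability at least $1-4d_0^2/p$. On this event, for all $j$ and $v$,
\[
c_v(a_j)^2\le\frac{4d_0}p\sum_kQ_v(a_k)^2+\frac2{n^2}\le\frac{8d_0}p\sum_kc_v(a_k)^2+\frac{8d_0+2}{n^2}.
\]
So Assumption~\ref{as:dense} holds with $d=\lceil10d_0\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
Constants may depend on $d$. Class (c) contains the other two, and the lower bound $n^{-1/2}$ follows from Theorem~\ref{thm:lower}.

\emph{Upper bound in (c).} We may assume $p\ge4d$. Lemma~\ref{lem:structure} does not use independence. We keep the notation of Section~\ref{app:lemmas}, now with all $n$ units. Let $P$ project onto the constant vector and the leading $2d$ left singular vectors of $\mb X_{-1}$. Then $\|(\Id-P)\mb X_{-1}\|\le\|\mb E\|$, and so $\|(\Id-P)\mb FG_{-1}^\top\|\le2\|\mb E\|$.

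As $G_{-1}^\top G_{-1}\succeq(p/2)\Id$, we can write $\gamma_1=G_{-1}^\top u$ with $\|u\|^2\le4d/p$. By (F1), $\E\|\mb E\|^2\lesssim n+p$. The projection of $(W_i)_i$ by $P$ differs from $(\pi(U_i))_i$ by
\[
P\mb Z_1-(\Id-P)(\mb FG_{-1}^\top u+\mb R_1),
\]
whose expected squared norm is therefore $O(1+n/p)$. Clip these fitted values to $[\eta,1-\eta]$ and use them for inverse probability weighting. The result is within $O(n^{-1/2}+p^{-1/2})$ in mean of the weighting estimator based on the true $\pi(U_i)$. The latter is unbiased with variance $O(1/n)$.

\emph{Lower bound in (a).} In Section~\ref{app:exp}, take $h:=\mathrm{sgn}(M-U)$, where $M$ is the conditional median of $U$ given $X_{-1}$. By \eqref{eq:gap} and $\E(h/M)=0$,
\[
4(\tau_+-\tau_-)=\E|1/U-1/M|\ge\E|U-M|.
\]
Put $t:=p^{-1/2}/4$ and $R(u):=\E(|M-u|\given U=u)$. For $u,u+t\in[1/4,3/4]$, Pinsker's inequality shows that the two conditional laws of $X_{-1}$ are within total variation distance $1/2$. Hence $R(u)+R(u+t)\ge t/2$. The density of $U$ is at least one on $[1/4,3/4]$, so integrating gives $\E|U-M|\gtrsim p^{-1/2}$.

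\emph{Lower bound in (b).} Keep $t=p^{-1/2}/4$ and let $U$ be uniform on $\{-1,1\}$. Given $U$, let $U',\tilde W,\tilde Y$ be independent signs with means $U/2$, $2tU$ and $U/2$. Given all of these, let $\tilde X_2,\dots,\tilde X_p$ be independent signs with mean $4tU'$. We read this single distribution in two ways.

With $U$ as the confounder, $S=\emptyset$, $\tau=0$ and Assumption~\ref{as:dense} holds with $d=1$. The noise is weakly dependent, because two applications of Hoeffding's lemma give
\[
\E\{\exp(x^\top Z)\given U\}\le\exp(\|x\|^2/8+2t^2p\|x\|^2)\le\exp(\|x\|^2/2).
\]

With $U'$ as the confounder, the treatments are conditionally independent, $S=\{1\}$ and Assumption~\ref{as:dense} holds with $d=2$. The mean $\E(\tilde Y\given X,U')$ is an odd function of the two signs $(\tilde W,U')$, and is hence linear in them. The coefficient of $\tilde W$ equals $\tau$. From $\E\tilde WU'=t$, $\E\tilde YU'=1/4$ and $\E\tilde Y\tilde W=t$, we find $\tau=3t/\{4(1-t^2)\}\gtrsim p^{-1/2}$. Assumption~\ref{as:overlap} holds under both readings, so the bound follows.
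\end{proof}

\section{Some basic facts}\label{app:facts}

\paragraph{(F1)} Let $\mb Z\in\R^{k_1\times k_2}$ have independent rows $Z_i$ with $\E\exp(x^\top Z_i)\le\exp(\|x\|^2/2)$, and let $M\in\R^{k_0\times k_1}$ be fixed. Then $\E\|M\mb Z\|^2\lesssim\|M\|^2(k_0+k_2)$.

Indeed, for unit vectors $x$ and $y$, the variable $x^\top M\mb Zy$ is sub-Gaussian with variance proxy $\|M\|^2$. The norm is at most twice the maximum of these variables over $1/4$-nets of sizes $9^{k_0}$ and $9^{k_2}$.

\paragraph{(F2)} Let $F_1,\dots,F_N\in\R^k$ be i.i.d.\ with $F_i^\top F_i\le1$. Write $\Lambda$ and $\hat\Lambda$ for the population and sample means of $F_iF_i^\top$. Then $\E\{\lambda_{\max}(\Lambda-2\hat\Lambda)\}_+\le2\log(1+k)/N$.

To see this, we use Lemma~3.4 of \citet{Tr12}: independent symmetric random matrices satisfy $\E\,\mathrm{tr}\exp(\sum_iM_i)\le\mathrm{tr}\exp(\sum_i\log\E e^{M_i})$. Take $M_0=N\Lambda/2$ and $M_i=-F_iF_i^\top$. For $i\ge1$, we have $\log\E e^{M_i}\preceq\E e^{M_i}-\Id\preceq-\Lambda/2$. So $\E\exp\{N\lambda_{\max}(\Lambda-2\hat\Lambda)/2\}\le k$, and Jensen's inequality gives the claim.

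\paragraph{(F3)} Suppose $\mathcal G\subseteq\{1,\dots,N\}$ omits at most $\zeta N$ indices. Then for every $\mu\in\R$, the trimmed mean of $x_1,\dots,x_N$ is within $\{(1-2\zeta)N\}^{-1}\sum_{i\in\mathcal G}|x_i-\mu|$ of $\mu$.

Take $\mu=0$. The sum of the retained values is at most the sum of the $N-\lfloor\zeta N\rfloor$ smallest positive parts $(x_i)_+$, and so at most $\sum_{i\in\mathcal G}(x_i)_+$. The lower bound is symmetric, and at least $(1-2\zeta)N$ values are retained.

\paragraph{(F4)} There is $C$ depending only on $(A,q)$ such that every real $A$-analytic function on $[-1,1]^q$ is $C$-Lipschitz and, for each $D$, is uniformly within $Ce^{-D/C}$ of a polynomial of degree at most $D$ in each variable. These are Cauchy's estimate and Bernstein's approximation theorem \citep[see][]{Tr17}. Any such polynomial $Q$ satisfies
\[
\sup Q^2\le(D+1)^{2q}\int_{[-1,1]^q}Q^2,\qquad\sup|\partial_iQ|\le D^2\sup|Q|.
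\]
The first bound follows from the Legendre expansion and the Cauchy--Schwarz inequality. The second is Markov's polynomial inequality.

\end{document}
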